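\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\BPFPT}{\mathbf{BPFPT}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\WP}{\mathbf{W[P]}}
\newcommand{\SP}[1]{\mathbf{\Sigma}_{#1}\mathbf{[P]}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\Sip}{\mathrm{Sip}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Toda's theorem has no relativizing parameterized analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

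\begin{abstract}
By Toda's theorem, one counting quantifier can simulate any fixed number of
alternating quantifiers. Whether the same holds in parameterized complexity
is a long-standing open problem. We construct a computable oracle relative to
which it fails at every level, even for randomized Turing reductions. In
particular, $\A[2]$ does not reduce to $\#\WP$, and $\W[2]$ does not reduce to
$\#\W[1]$. For every $t$ we also construct an oracle relative to which all of
$\#\A[t]$ is fixed-parameter tractable but $\W[t+1]$ is not. Hence no
relativizing argument shows that a collapse in the $\W$- or $\A$-hierarchy
propagates upward. Both results follow from an unconditional depth hierarchy
theorem for query algorithms that can count, whose size bound is optimal up to
a constant in the exponent. It also shows that a black-box reduction from
$\exists\forall$-sentences on $n$ bits to counting needs witnesses of
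$\Omega(n^2)$ bits, even if it is given time $2^{o(n)}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{History and Background}
In classical complexity theory, counting is at least as powerful as any fixed
number of quantifier alternations.

\begin{theorem}[Toda \cite{Toda}]\label{the:toda}
$\mathbf{PH}\subseteq\mathbf{P}^{\#\mathbf{P}}$.
\end{theorem}

Parameterized complexity has counterparts of all the classes in this
statement. Polynomial time becomes $\FPT$, that is, time $f(k)n^{O(1)}$ on
inputs of size $n$ with parameter $k$. Alternation gives the hierarchies
$\W[t]\subseteq\A[t]$, $t\ge1$. Counting gives the classes
$\#\W[1]\subseteq\#\WP$ of Flum and Grohe \cite{FG} and McCartin \cite{McC}.
Downey, Fellows and Regan \cite{DFR} proved a parameterized version of the
Valiant--Vazirani lemma, which is the first step of Toda's proof. An analogue
of the theorem itself has remained open; see the discussions in \cite{DT} and
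\cite{Bo17}.

The most direct analogue would reduce the $\A$-hierarchy to $\#\W[1]$. It
would imply both of the following weaker statements.
\begin{enumerate}
\item[(T1)] Every problem in $\bigcup_t\A[t]$ is fpt Turing reducible to
$\#\WP$.
\item[(T2)] Every problem in $\bigcup_t\W[t]$ is fpt Turing reducible to
$\#\W[1]$.
\end{enumerate}
The first open case of (T2) asks whether one can detect a dominating set of
size $k$ with a subroutine that counts small cliques. The fourth combination
of classes is trivial, because $\W[t]\subseteq\WP$.

\begin{remark}
The known proofs of Theorem \ref{the:toda} amplify a success probability by
concatenating many witnesses. A parameterized witness may have only
$h(k)\log n$ bits, and amplification exceeds this budget \cite{DT}. We will see
that every black-box reduction incurs such a loss.
\end{remark}

A second old question concerns collapses. If two consecutive levels of
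$\mathbf{PH}$ agree, then all higher levels agree with them. No such theorem is
known for the $\W$- or $\A$-hierarchy (see \cite{Bo18}). It is not even known
whether $\FPT=\W[1]$ implies $\FPT=\W[2]$. We answer both questions negatively
relative to oracles.

\subsection{Related Work}
Chen, Flum and Grohe \cite{CFG} characterized the parameterized hierarchies by
machines, and Bottesch \cite{Bo17,Bo18} developed relativization for these
machines. The closest earlier result is his construction, for each $t$, of an
oracle with $\W[t+1]\not\subseteq\A[t]$ \cite{Bo18}. It does not involve
counting. Ko \cite{Ko} constructed oracles that collapse the classical
hierarchy to exactly a given level.

In terms of circuits, a counting quantifier is a symmetric gate. Lower bounds
for constant-depth circuits with symmetric gates are obtained by combining
random restrictions with multiparty communication complexity
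\cite{HG,RW,Vi,LS,ST}. The work of Servedio and Tan \cite{ST}, which uses a
multi-switching lemma, is the closest to ours in method. The hard functions in
these papers contain large parities, so they lie outside every alternation
hierarchy. Beame and Huynh \cite{BH} and Sherstov \cite{Sh16} found functions
in $\AC$ that are hard for $\mathrm{MAJ}\circ\mathrm{SYM}\circ\mathrm{AND}$
circuits. We need a hard function of depth two, and more generally a
separation of each depth from the next. For a majority gate at the top, a
depth hierarchy was proved by Berg and Ulfberg \cite{BU}. For a general
symmetric gate the hierarchy collapses at quasi-polynomial size \cite{BT}, so
the separation has to take place below that size.

\subsection{Definitions of complexity classes}
Logarithms are binary, and $[n]=\{0,\dots,n-1\}$. We use the random access
machines of \cite{CFG,Bo17,Bo18}. An \emph{oracle} $O$ is a set of finite
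sequences of natural numbers. A machine has oracle registers
$o_0,o_1,\dots$, and one step changes at most one of them. The query
instruction tells whether $(o_1,\dots,o_q)\in O$, where $q$ is the content of
$o_0$. For an \emph{fpt machine}, the running time and all numbers stored on
input $(x,k)$ are at most $f(k)(|x|+2)^c$, where $f$ is computable and $c$ is
constant.

\begin{definition}[Alternation and counting]
A \emph{$t$-block machine} is an fpt machine that guesses at most $h(k)$
numbers in each run, for a computable function $h$. The guesses form at most
$t$ consecutive blocks. The first block, which may be empty, is existential,
and universal and existential blocks alternate. The \emph{count} of the
machine is the number of choices for the first block after which the remaining
computation accepts. The machine accepts if its count is positive. It is a
\emph{tail machine} if all guesses occur in the last $h(k)$ steps of each run.

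The problems accepted by $t$-block machines with oracle $O$ form the class
$\SP{t}^O$, and their counts form $\#\SP{t}^O$. For $t=1$ these are $\WP^O$ and
$\#\WP^O$. Tail machines give the subclasses $\A[t]^O$ and $\#\A[t]^O$.
\end{definition}

The class $\W[t]^O\subseteq\A[t]^O$ is defined by two further restrictions
\cite{CFG,Bo18}. The blocks after the first have constant length, and guessed
numbers cannot be used in arithmetic, although they can be copied into the
oracle registers. The counts of these machines form
$\#\W[t]^O\subseteq\#\A[t]^O$.

\begin{definition}[Reductions]
Let $\mathcal C$ be a class of functions. A problem lies in
$\BPFPT^O(\mathcal C)$ if it is decided with error at most $1/3$ by a
randomized fpt machine that has oracle $O$ and can call one function from
$\mathcal C$. As usual, the parameter of each call must be bounded by a
computable function of $k$. Calls may be adaptive, and only the running time
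limits the number of calls and coin tosses. Without calls we obtain
$\BPFPT^O$, and without calls or coins we obtain $\FPT^O$.
\end{definition}

\begin{remark}
Our machines may query $O$ at any time. Bottesch also considers restricted
access, in which a tail machine queries only during its last steps. Our hard
problems need a single query, at the end of the run. The results therefore
hold for this convention as well, with the equalities of Theorem
\ref{the:collapse} read as inclusions in $\FPT^O$.
\end{remark}

\section{Statements of the main theorems}

A counting quantifier can always replace one existential block, so $\A[t]$
reduces to $\#\A[t]$. Relative to an oracle it cannot replace a second block.

\begin{theorem}[Failure of the parameterized Toda theorem]\label{the:main}
There is a computable oracle $B$ such that for every $t\ge1$,
\begin{align}
\A[t+1]^B&\not\subseteq\BPFPT^B\big(\#\SP{t}^B\big),\label{eq:A}\\
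\W[t+1]^B&\not\subseteq\BPFPT^B\big(\#\A[t]^B\big).\label{eq:W}
\end{align}
\end{theorem}

The case $t=1$ refutes (T1) and (T2) relative to $B$. The general case shows
that they cannot be repaired by moving to a higher counting class
$\#\SP{t}$ or $\#\A[t]$, respectively. Also, the single oracle $B$ separates
all levels of the $\W$-hierarchy, where \cite{Bo18} needs one oracle for each
level.

\begin{theorem}[Collapses need not propagate]\label{the:collapse}
For every $t\ge1$ there is a computable oracle $O$ such that every function in
$\#\A[t]^O$ is computed by a deterministic fpt machine with oracle $O$, and
\[
\FPT^O=\W[t]^O=\A[t]^O,\qquad\text{but}\qquad\W[t+1]^O\not\subseteq\BPFPT^O .
\]
\end{theorem}

\begin{remark}
These theorems settle the relativized questions only. Either separation in
Theorem \ref{the:main} without an oracle would imply
$\mathbf{P}\ne\mathbf{NP}$. Theorem \ref{the:toda} and the propagation of
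collapses in $\mathbf{PH}$ both hold relative to every oracle.
\end{remark}

We now state the unconditional result behind both theorems.

\begin{definition}[Algorithms that count]
A \emph{$(0,w)$-formula} is a decision tree of depth at most $w$ on Boolean
variables, with outputs $0$ and $1$. A \emph{$(d+1,w)$-formula} is an AND or an
OR of one or more $(d,w)$-formulas. A \emph{$(d,w,S)$-count} is a sum, over the
integers, of $(d,w)$-formulas that contain at most $S$ decision trees in
total. A \emph{$(d,w,S)$-test} is any Boolean function of the value of one
such count.

A \emph{$(d,w,S)$-algorithm of cost $Q$} is a binary decision tree of depth at
most $Q$ whose nodes perform $(d,w,S)$-tests. A \emph{randomized} algorithm is
a probability distribution on such trees.
\end{definition}

We always assume $w,S\ge1$, so reading one variable is a test. The value of a
count can be found with $\lceil\log(S+1)\rceil$ tests.

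\begin{notation}[Sipser functions]
For $j\ge2$, let $\Sip_j(M,m)$ be the read-once formula with $j$ alternating
levels of OR and AND gates, in which the top gate is an OR of fan-in $M$ and
every other gate has fan-in $m$.
\end{notation}

\begin{theorem}[Depth hierarchy with counting]\label{the:query}
Fix $d\ge0$ and put $\eps=\eps_d=5^{-d-1}/30$. Let $m$ be sufficiently large in
terms of $d$, and let $m\le M\le2^{m^\eps}$.
\begin{enumerate}
\item If $w\le m^\eps$ and $\log S\le\eps\log m\log M$, then no randomized
$(d,w,S)$-algorithm of cost $M^\eps$ computes $\Sip_{d+2}(M,m)$ with error at
most $1/3$.
\item For some $w=O(\log M)$ and $\log S=O(\log m\log M)$, a randomized
$(d,w,S)$-algorithm of cost $2$ computes $\Sip_{d+2}(M,m)$ with error at most
$1/4$.
\end{enumerate}
\end{theorem}

Taking $d=0$ and $M=m=2^n$ gives the optimal witness length at the second
level of the classical hierarchy.

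\begin{corollary}
Consider a randomized procedure that decides $\exists x\forall y\,z(x,y)$,
where $x,y\in\{0,1\}^n$ and $z$ is a black box. Suppose that it makes
$2^{o(n)}$ requests, each for the number of $L$-bit witnesses accepted by a
verifier that reads $2^{o(n)}$ values of $z$. Then $L=\Omega(n^2)$, and
$L=O(n^2)$ can be achieved.
\end{corollary}

The first half of Toda's proof uses only the parity of a count. For that half
we determine the witness length at every level.

\begin{theorem}\label{the:parity}
Fix $t\ge2$. The least $L$ for which $\Sip_t(2^n,2^n)$ is computed with error
at most $1/3$ by the parity of a random $(0,2^{n/10},2^L)$-count is
$\Theta(n^t)$.
\end{theorem}

\subsection{Outline of the main ideas and contributions}
We remove one level at a time from the Sipser function and from the tests, by
random restrictions. In the end the Sipser function becomes the complement of
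set disjointness for about $\frac18\log M$ players. Each test becomes a
function of a sum of conjunctions that are too short to involve every player.
The players can evaluate such tests with little communication, contradicting a
theorem of Sherstov.

The main difficulty is adaptivity. An algorithm of cost $Q$ contains up to
$2^Q$ tests, far too many for a union bound with the ordinary switching lemma.
The obstacle is real, since the algorithm can locate some surviving variables
and then design a test around them. We use a multi-switching lemma, which
simplifies a test after $O(Q)$ further variables are read, and which fails with
probability at most $4^{-Q}$. We prove it for every distribution in which
fixing a free variable makes a restriction much more likely. We then give
simple distributions of this kind that preserve Sipser functions. The last
restriction fixes variables to one value only. It shortens decision trees
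without costing a level, and this is why adjacent levels are separated.

For Theorem \ref{the:collapse} we store all counts in the oracle, at addresses
taken from an error-correcting code. A deterministic machine can write any
such address. A tail machine that has begun to guess can reach only a few of
them, and these can be determined beforehand.

Section \ref{sec:ingredients} contains the combinatorial tools, Section
\ref{sec:proof} the proofs of the theorems, and Section \ref{sec:future} some
open questions.

\section{Combinatorial Ingredients}\label{sec:ingredients}

\subsection{Two known lower bounds}
In the number-on-the-forehead model, $r$ players evaluate a function of bits
$z_{x,y}$, where $x\in[M]$ and $y\in[r]$. Player $y$ sees all bits except those
with second index $y$. The players share random coins and communicate by
broadcast.

\begin{theorem}[Sherstov \cite{Sh14}]\label{the:sherstov}
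For $r\ge2$, every protocol that computes
$\Sip_2(M,r)=\bigvee_x\bigwedge_y z_{x,y}$ with error at most $1/3$
communicates $\Omega\big(\sqrt M/(r2^r)\big)$ bits. The implied constant is
absolute.
\end{theorem}

The next result is needed only for Theorem \ref{the:parity}. A Boolean
function \emph{solves the $\delta$-coin problem} if it accepts independent bits
of mean $(1+\delta)/2$ with probability at least $0.9$, and independent bits of
mean $(1-\delta)/2$ with probability at most $0.1$.

\begin{theorem}[\cite{OW,Am,LSSTV}]\label{the:coin}
For fixed $t\ge2$, the $\delta$-coin problem is solved by a monotone formula of
depth $t$ and size $\exp(O(\delta^{-1/(t-1)}))$. Every polynomial over
$\mathbb F_2$ that solves it has degree $\Omega(1/\delta)$.
\end{theorem}

\subsection{A switching lemma for steep distributions}
A \emph{restriction} $\rho$ assigns $0$, $1$ or $*$ to each variable. Variables
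assigned $*$ are \emph{free}. If $\tau$ assigns values to some free variables,
then $\rho\tau$ denotes the combined restriction. We write $\DT(f)$ for the
least depth of a decision tree computing $f$.

\begin{definition}
A distribution $\mu$ on restrictions is \emph{$K$-steep for} $b\in\{0,1\}$ if
$\mu(\rho')\ge K\mu(\rho)$ whenever $\rho'$ arises from $\rho$ by setting one
free variable to $b$.
\end{definition}

\begin{definition}
Fix a family $\mathcal F$ of Boolean functions and an integer $\ell\ge1$. A
restriction $\rho$ is \emph{$D$-good} if there is a decision tree of depth less
than $D$ on its free variables such that $\DT(f|_{\rho\tau})\le\ell$ for every
branch $\tau$ and every $f\in\mathcal F$. Otherwise $\rho$ is \emph{$D$-bad}.
For $D\le0$ every restriction is $D$-bad.
\end{definition}

The following is a version of the multi-switching lemma of H{\aa}stad
\cite{Ha14} and of Impagliazzo, Matthews and Paturi \cite{IMP}. The proof uses
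Razborov's encoding method \cite{Ra95}, which was applied to multi-switching in
\cite{Tal}.

\begin{lemma}\label{lem:switch}
Let $|\mathcal F|\le S$ and $24wS^{1/\ell}\le K$. Assume one of the following.
\begin{enumerate}
\item[(a)] Each $f\in\mathcal F$ is a DNF of width at most $w$, and $\mu$ is
$K$-steep for both $0$ and $1$.
\item[(b)] Each $f\in\mathcal F$ is a decision tree of depth at most $w$, and
$\mu$ is $K$-steep for some value $b$.
\end{enumerate}
Then for every integer $D\ge1$, the $D$-bad restrictions have $\mu$-measure at
most $2^{1-D}$.
\end{lemma}

\begin{proof}
In case (a), order the terms of each DNF, and assume that no term contains a
variable twice. Let $\rho$ be $D$-bad. We select free variables of $\rho$ in
stages, making all choices by a fixed rule. When $e$ variables have been
selected in completed stages, we hold a $(D-e)$-bad restriction $\alpha$ that
extends $\rho$ on exactly these variables. Initially $\alpha=\rho$. We stop
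after the first stage at the end of which $e\ge D$.

\smallskip\noindent\emph{One stage.}
Since $D-e\ge1$, some $f\in\mathcal F$ has $\DT(f|_\alpha)>\ell$. Put
$\beta=\alpha$. We maintain $\DT(f|_\beta)>\ell-u$, where $u$ is the number of
variables selected so far in this stage. While $u<\ell$, the function
$f|_\beta$ is not constant, and we perform the following \emph{step}.
\begin{itemize}
\item In case (a), take the first term of $f$ not falsified by $\beta$. Let $V$
be the set of its variables that are free in $\beta$. This set is non-empty.
Let $\sigma$ assign $V$ so as to satisfy the term. The \emph{position} of a
variable of $V$ is its place in the term.
\item In case (b), follow $\beta$ down the tree $f$ to the first node that
reads a free variable $v$. Let $V=\{v\}$ and $\sigma(v)=b$. The
\emph{position} of $v$ is the place of this node on the path.
\end{itemize}
Select the variables in $V$. Choose an assignment $\pi$ of $V$ with
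$\DT(f|_{\beta\pi})\ge\DT(f|_\beta)-|V|$, and replace $\beta$ by $\beta\pi$.

At the end of the stage let $Y$ be the set of variables selected in it, so that
$|Y|\ge\ell$. Some assignment $\tau$ of $Y$ makes $\alpha\tau$ a
$(D-e-|Y|)$-bad restriction. Otherwise, reading all of $Y$ first would show
that $\alpha$ is $(D-e)$-good. Replace $\alpha$ by $\alpha\tau$.

\smallskip\noindent\emph{Encoding.}
Let $e\ge D$ be the final number of selected variables. They are distinct, and
there were at most $e/\ell$ stages. Let $\rho^*$ be $\rho$ extended by all the
assignments $\sigma$. By steepness,
\begin{equation}\label{eq:gain}
\mu(\rho^*)\ge K^e\mu(\rho).
\end{equation}
The \emph{record} of $\rho$ lists the function $f$ of each stage. For each
selected variable it also lists its position, its values under $\pi$ and
$\tau$, and whether it ends a stage, ends only a step, or does neither. For a
given $e$ there are at most $(12w)^eS^{e/\ell}$ records.

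\smallskip\noindent\emph{Decoding.}
We show that $\rho^*$ and the record determine $\rho$. Before each step the
decoder holds the restriction $\gamma$ that extends the current $\beta$ by the
assignments $\sigma$ of this step and of all later steps, including those of
later stages. Initially $\gamma=\rho^*$.

In case (a), $\gamma$ satisfies the term used in this step. It falsifies all
earlier terms of $f$, because $\beta$ does. So the term is identified, and the
recorded positions give $V$. In case (b), $\gamma$ follows the same path as
$\beta$ up to the recorded position, which again gives $V$. The decoder now
overwrites $\gamma$ on $V$ by $\pi$. At the end of a stage it overwrites
$\gamma$ on $Y$ by $\tau$. This gives the restriction $\gamma$ of the next step.
In this way all selected variables are found, and freeing them in $\rho^*$
gives $\rho$.

\smallskip
Thus $\rho\mapsto\rho^*$ is injective on the $D$-bad restrictions with a given
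record. By \eqref{eq:gain} these have total measure at most $K^{-e}$. Summing
over records gives at most
$\sum_{e\ge D}(12wS^{1/\ell}/K)^e\le2^{1-D}$.
\end{proof}

\begin{proposition}[Simplifying an adaptive algorithm]\label{prop:simplify}
Let a randomized $(d,w,S)$-algorithm of integer cost $Q\ge1$ compute $F$ with
error at most $\eta$, and let $24wS^{1/\ell}\le K$. Let $\mu$ be $K$-steep for
both values if $d\ge1$, and for one value if $d=0$. Then every set $G$ of
restrictions with $\mu(G)\ge1/2$ contains a $\rho$ such that $F|_\rho$ is
computed with error at most $\eta+2^{1-Q}$ by a randomized
$(\max(d-1,0),\ell,S)$-algorithm of cost $3Q^2$.
\end{proposition}

\begin{proof}
Consider one deterministic algorithm in the distribution. To each of its tests
we attach a family $\mathcal F$ of at most $S$ functions. If $d=0$, it consists
of the decision trees of the test. If $d\ge1$, it consists of the lowest OR
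gates and the negations of the lowest AND gates. Each of these is a DNF of
width at most $w$.

There are fewer than $2^Q$ tests. Put $D=2Q+1$. By Lemma \ref{lem:switch},
except with probability $2^{-Q}$, the restriction $\rho$ is $D$-good for all
these families. For such a $\rho$ we simulate each test as follows. First read
fewer than $D$ variables, following the tree in the definition of goodness.
On the inputs consistent with the answers, each member of $\mathcal F$ and its
negation are computed by decision trees of depth at most $\ell$. Substituting
these trees gives a $(\max(d-1,0),\ell,S)$-test with the same outcome. The total
cost is at most $QD\le3Q^2$.

By averaging, some $\rho\in G$ permits this simulation for all but a
$2^{1-Q}$ fraction of the deterministic algorithms. Replace the remaining ones
by a constant.
\end{proof}

\subsection{Steep distributions that preserve Sipser functions}
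We say that $F$ \emph{contains} $F'$ if $F'$ arises from $F$ by fixing some
variables and renaming the others. An algorithm for $F$ then gives one for $F'$
with the same parameters. The \emph{neutral value} of an AND gate is $1$, and
that of an OR gate is $0$. In a read-once formula we can delete a child of a
gate by fixing its variables so that it takes the neutral value.

Part (a) below is a variant of the block restrictions of H{\aa}stad
\cite{Ha86} and of Rossman, Servedio and Tan \cite{RST}.

\begin{lemma}\label{lem:sipser}
Fix $j\ge2$. Let $m$ be sufficiently large and $m\le M\le2^{m^{1/4}}$. Put
$K=m^{1/3}$, $m'=\lfloor m^{1/4}\rfloor$ and $M'=\lceil M/2\rceil$.
\begin{enumerate}
\item[(a)] If $j\ge3$, there is a distribution, $K$-steep for both values,
under which $\Sip_j(M,m)|_\rho$ contains $\Sip_{j-1}(M',m')$ with probability at
least $1/2$.
\item[(b)] There is a distribution, $K$-steep for one value, under which
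$\Sip_j(M,m)|_\rho$ contains $\Sip_j(M',m')$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula has at most $2^{m^{1/4}}m^j$ gates. This number is used in each
union bound below.

(a) Suppose that the bottom gates are AND gates. The other case follows by
exchanging $0$ with $1$ and AND with OR. Treat the bottom gates independently,
as follows.
\begin{itemize}
\item With probability $m^{-4/3}$ the gate is \emph{full}: all its variables
are set to $1$.
\item With probability $m^{-2/3}$ it is \emph{live}: one uniformly chosen
variable is free, and the others are set to $1$.
\item Otherwise it is \emph{dead}: one uniformly chosen variable is set to $0$,
and the others are set to $1$.
\end{itemize}
Setting a free variable to $1$ multiplies the probability of a restriction by
$m^{-4/3}/m^{-5/3}=K$. Setting it to $0$ multiplies the probability by
$(1-m^{-2/3}-m^{-4/3})m^{2/3}\ge K$. This proves steepness.

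An OR gate on the second level from the bottom has $m^{1/3}$ live children on
average. By the Chernoff bound it has fewer than $m'$ with probability at most
$\exp(-m^{1/3}/8)$. Call this gate \emph{spoiled} if it has a full child. Gates
are spoiled independently, each with probability at most $m^{-1/3}$. An AND
gate on the third level has fan-in $q\in\{m,M\}$. More than half of its
children are spoiled with probability at most $2^qm^{-q/6}\le2^{-m}$. With
probability at least $1/2$, no second-level gate has fewer than $m'$ live
children and no third-level gate has more than half of its children spoiled.

In that case each unspoiled gate becomes an OR of at least $m'$ distinct
variables. Each spoiled gate becomes $1$, which is neutral for its parent. We
are left with a read-once alternating formula with $j-1$ levels. Its top fan-in
is at least $M'$, and its other fan-ins are at least $m'$. Now delete the
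surplus children.

(b) Independently leave each variable free with probability $1/(K+1)$, and
otherwise give it the neutral value of the bottom gates. This distribution is
$K$-steep for that value. A bottom gate keeps fewer than $m'$ free variables
with probability at most $\exp(-m^{2/3}/16)$. Take a union bound and delete the
surplus children.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The query bounds}

\begin{proof}[Proof of Theorem \ref{the:query}(1)]
Suppose that such an algorithm exists. Put
$\ell=\lceil\frac18\log M\rceil$, $m_0=m$, $M_0=M$ and
$Q_0=\lfloor M^\eps\rfloor$. For $0\le i\le d$ put
\[
m_{i+1}=\lfloor m_i^{1/4}\rfloor,\qquad M_{i+1}=\lceil M_i/2\rceil,\qquad
Q_{i+1}=3Q_i^2.
\]
For large $m$ and $i\le d+1$ we have $m_i\ge m^{5^{-i}}\ge m^{30\eps}$, and
$m_i\le M_i\le2^{m_i^{1/4}}$. Moreover $\max(w,\ell)\le m^\eps$ and
$S^{1/\ell}\le m^{8\eps}$, so
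\[
24\max(w,\ell)\,S^{1/\ell}\le m^{10\eps}\le m_i^{1/3}.
\]
We may therefore apply Proposition \ref{prop:simplify} $d$ times with Lemma
\ref{lem:sipser}(a), and then once with Lemma \ref{lem:sipser}(b). Each time,
$G$ is the event described in that lemma. We obtain a randomized
$(0,\ell,S)$-algorithm for $\Sip_2(M_{d+1},m_{d+1})$. Its error is at most
$1/3+(d+1)2^{1-Q_0}\le0.4$, and its cost is
\[
Q_{d+1}\le Q_0^{3^{d+1}}\le M^{1/30}.
\]
Put $r=\ell+1$. Since $r\le m_{d+1}$, we also have such an algorithm for
$\Sip_2(M_{d+1},r)$.

We turn it into an $r$-player protocol, as in \cite{HG}. Write each decision
tree of a test as the sum of the conjunctions given by its accepting branches.
A conjunction has at most $\ell<r$ variables, so some player sees all of them.
Assign it to the first such player. Each player announces how many of the
conjunctions assigned to that player are true. This number is at most $S$,
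since at most one branch of each tree is followed. The sum of the announced
numbers determines the outcome of the test.

Thus a test costs $r\lceil\log(S+1)\rceil=O(\log^3M)$ bits. A constant number
of repetitions reduces the error to $1/3$, and the protocol communicates
$O(M^{1/30}\log^3M)$ bits. But $2^r\le4M^{1/8}$ and $M_{d+1}\ge M/2^{d+1}$, so
Theorem \ref{the:sherstov} requires $\Omega(M^{3/8}/\log M)$ bits. This is a
contradiction for large $m$.
\end{proof}

The upper bound is Razborov's probabilistic polynomial \cite{Ra87}. We write it
as the number of faces of a join fibered over a projection, the construction
that removes a quantifier in the real and complex analogues of Toda's theorem
\cite{BZ,Ba}.

\begin{proof}[Proof of Theorem \ref{the:query}(2)]
Write $\Sip_{d+2}(M,m)=\bigvee_x\bigwedge_yH_{x,y}$, and let
$Z_x=\{y\in[m]:H_{x,y}=0\}$. We must decide whether some $Z_x$ is empty. Put
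$s=\lceil\log M\rceil+3$. Choose independent uniformly random subsets
$R\subseteq[M]$ and $R_1,\dots,R_s\subseteq[m]$, and let
\[
N=\sum_{x\in R}\ \prod_{i=1}^s\big(1+|Z_x\cap R_i|\big).
\]
The product counts the faces, including the empty one, of the join of the
finite sets $Z_x\cap R_1,\dots,Z_x\cap R_s$. Expanding it expresses $N$ as a sum
of at most $M(m+1)^s$ conjunctions, each of at most $s$ formulas
$\neg H_{x,y}$. For $d=0$ such a conjunction is a decision tree of depth at most
$s$. For $d\ge1$ each $\neg H_{x,y}$ is a $(d,1)$-formula with an AND gate at
the top, and we merge these gates. So $N$ is a $(d,s,S)$-count with
$S=M(m+1)^ssm^d$.

If $Z_x$ is non-empty, the product is odd with probability $2^{-s}$. Hence, if
no $Z_x$ is empty, $N$ is odd with probability at most $1/8$. If some $Z_x$ is
empty, its product is $1$, and the choice of $R$ makes $N$ odd with probability
$1/2$. Make two independent trials, and accept if either count is odd.
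\end{proof}

\begin{proof}[Proof of Theorem \ref{the:parity}]
Put $m=2^n$. For the upper bound, recall from \cite{Ra87} that an AND or OR
gate is computed with error $2^{-a}$ by a random polynomial of degree $a$ over
$\mathbb F_2$. Use $a=2$ at the top gate and $a=tn+4$ at the other gates, of
which there are at most $m^t$. The composed polynomial has error at most
$1/4+1/16$. It has degree $O(n^{t-1})$ in $m^t$ variables, and so it has
$2^{O(n^t)}$ monomials. Each monomial is a decision tree of depth
$O(n^{t-1})$.

For the lower bound put $\ell=\lceil6L/n\rceil+1$, so that
$24\cdot2^{n/10}2^{L/\ell}\le m^{1/3}$ for large $n$. Apply Lemma
\ref{lem:switch}(b) with $D=10$ to the distribution of Lemma
\ref{lem:sipser}(b), and average as in Proposition \ref{prop:simplify}. Under a
$10$-good restriction every tree of the count has depth at most $\ell+9$ after
simplification. Hence $\Sip_t(m',m')$ is computed with error at most
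$1/3+2^{-8}<0.35$ by a random polynomial of degree at most $\ell+9$ over
$\mathbb F_2$.

By Theorem \ref{the:coin}, a monotone formula of depth $t$ and size at most
$m'$ solves the $\delta$-coin problem for some $1/\delta=\Omega(n^{t-1})$. Its
dual solves the problem too, so we may assume that its top gate is an OR. Merge
adjacent gates of equal type, insert unary gates above the leaves, and repeat
children. The formula is then $\Sip_t(m',m')$ with some variables identified.
So a random polynomial of degree at most $\ell+9$ errs with probability at most
$0.45$ on each of the two coins. Take the majority of a constant number of
independent copies on fresh bits, and fix the randomness by averaging. The
result is a polynomial of degree $O(\ell)$ that solves the $\delta$-coin
problem. Hence $\ell=\Omega(n^{t-1})$ and $L=\Omega(n^t)$.
\end{proof}

\subsection{From machines to counts}
Fix $t$, and start a program in a configuration whose numbers are at most $T$.
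Running it \emph{with clock $(T,w,h)$} means that a run is rejected as soon as
it tries to store a number larger than $T$, take more than $w$ steps, make more
than $h$ guesses, or begin a $(t+1)$-st block.

\begin{lemma}\label{lem:machine}
As a function of the bits of the oracle, the count of a program run with clock
$(T,w,h)$ is a $(t-1,w,(T+1)^{ht})$-count. It depends only on sequences whose
length and entries are at most $T$.
\end{lemma}

\begin{proof}
For $g_1,\dots,g_t\in[T+1]^h$, simulate the program, reading the guesses of
block $i$ from $g_i$ in order. Call $g_i$ \emph{improper} if an entry that is
read is outside the permitted range, or if an unread entry is non-zero. If no
$g_i$ is improper, output the result of the run. Otherwise output $0$ if the
first improper block is existential, and $1$ if it is universal. This
simulation is a decision tree of depth at most $w$ in the oracle bits.

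Suppose that $g_1,\dots,g_{i-1}$ are proper. Whether $g_i$ is proper does not
depend on the later blocks, and the proper $g_i$ correspond bijectively to the
choices available in block $i$. The improper ones give the neutral value. So
the count is obtained by applying OR or AND over $g_t,\dots,g_2$, according to
the types of the blocks, and then summing over $g_1$. The last assertion holds
because every oracle register contains a number at most $T$.
\end{proof}

For an oracle $B$, let $L^{\A}_t(B)$ consist of the inputs $(1^n,k)$ such that
\[
\exists u_1\in[n]^k\ \forall u_2\in[n]^k\cdots\mathrm{Q}\,u_{t+1}\in[n]^k:
\quad(2,t,k,n,u_1,\dots,u_{t+1})\in B.
\]
Let $L^{\W}_t(B)$ consist of the inputs $(1^n,k)$ such that
\[
\exists u_1\in[n]^k\ \forall u_2\in[n]\cdots\mathrm{Q}\,u_{t+1}\in[n]:
\quad(3,t,k,n,u_1,\dots,u_{t+1})\in B.
\]
In both cases the quantifiers alternate. A machine can guess the $u_i$, copy
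them into the oracle registers, and make one query. Hence
$L^{\A}_t(B)\in\A[t+1]^B$ and $L^{\W}_t(B)\in\W[t+1]^B$.

The sequences that occur in the condition for $(1^n,k)$ form the \emph{region}
of that input. As functions of the bits of the region, the two conditions are
$\Sip_{t+1}(n^k,n^k)$ and $\Sip_{t+1}(n^k,n)$.

\subsection{Construction of the oracles}

\begin{proof}[Proof of Theorem \ref{the:main}]
A \emph{requirement} consists of a type, $\A$ or $\W$, two programs $R$ and $C$,
and positive integers $t,c,h$. List the requirements effectively so that each
occurs infinitely often. We begin with $B=\emptyset$ and treat one entry of the
list in each stage.

For the current requirement put $\eps=\eps_{t-1}$ and
$k=\lceil(2c+1)/\eps\rceil$. Note that $k$ does not depend on $h$. Run the
randomized program $R$ on $(1^n,k)$, and stop it if its time or its numbers
exceed $n^c$. Answer its calls by the count of $C$, computed as follows.
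\begin{itemize}
\item For type $\A$, run $C$ with clock $(n^c,n^c,h)$.
\item For type $\W$, run $C$ until it halts or is about to guess, and reject if
its time or its numbers exceed $n^c$. From there use the clock $(n^c,h,h)$.
\end{itemize}
Regard the bits in the region of $(1^n,k)$ as variables, and keep all other
bits of $B$ at their present values.

Put $S=(n^c+1)^{ht}$. By Lemma \ref{lem:machine}, each call can be answered by
reading at most $n^c$ variables and evaluating one $(t-1,w,S)$-count. Here
$w=n^c$ for type $\A$ and $w=h$ for type $\W$. For large $n$, the whole
computation is therefore a randomized $(t-1,w,S)$-algorithm of cost
\[
n^c\big(n^c+\lceil\log(S+1)\rceil\big)\le n^{2c+1}\le(n^k)^\eps .
\]
Apply Theorem \ref{the:query}(1) with $d=t-1$ and $M=n^k$, taking $m=n^k$ for
type $\A$ and $m=n$ for type $\W$. For large $n$ we have $w\le m^\eps$ and
$M\le2^{m^\eps}$ in both cases. Also $\log S=O(\log n)$, while
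$\log m\log M\ge\log^2n$. So for every large $n$, some setting of the region
makes the computation err with probability greater than $1/3$.

Search for such an $n$ and such a setting, with $n$ larger than the bounds
$n^c$ of all earlier stages. Add the sequences set to $1$ to $B$. They contain
the entry $n$, so no computation of an earlier stage can query them. The search
is effective and terminates, and the values of $n$ increase. Hence $B$ is
computable.

Suppose that $R$ reduces $L^{\A}_t(B)$ to the count of a $t$-block machine $C$.
Both are fpt machines, and the parameters of the calls are bounded in terms of
$k$. So there is a constant $c$ with the following property: for each fixed $k$
and all large $n$, the time and the numbers of $R$ on $(1^n,k)$, and of $C$ on
each call, are at most $n^c$. Take the value of $k$ determined by $t$ and $c$
above. For this $k$, the number of guesses of $C$ on each call is at most a
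constant $h$. At a sufficiently late stage devoted to this requirement, none of
the imposed bounds is exceeded relative to $B$. So $R$ errs with probability
greater than $1/3$, a contradiction. This proves \eqref{eq:A}.

For \eqref{eq:W}, the machine $C$ is a tail machine, and we choose $h$ to bound
also the number of its steps from the first guess on. The same argument, with
type $\W$, shows that $R$ does not decide $L^{\W}_t(B)$.
\end{proof}

The next oracle has two parts. One part forces the collapse whatever the other
contains, as in \cite{Bo18}, where this arrangement is credited to Allender.

\begin{proof}[Proof of Theorem \ref{the:collapse}]
Let $B$ be any set of sequences that begin with $3$. A \emph{task} is a tuple
$J=(C,\kappa,T,h,\Lambda,i)$. Here $C$ is a program, $\kappa$ is a configuration
with numbers at most $T$, $\Lambda$ is a finite set of binary words, and
$T,h,i$ are positive integers. Run $C$ from $\kappa$ with clock $(T,h,h)$ and
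oracle $B\cup\Lambda$, and let $J(B)$ be the $i$-th bit of its count.

Encode $J$ by a binary word $u_J$ in a standard way, padded to length at least
$\max(T,2^{2^h})$. For a binary word $u$ of length $s$, let $\rep(u)$ be the word
of length $s^2$ made of $s$ copies of $u$. Define
\[
O=B\cup\{\rep(u_J):J(B)=1\}.
\]
The definition is not circular, since $J(B)$ refers only to $B$ and $\Lambda$.

\smallskip\noindent\emph{The collapse holds for every $B$.}
Let $C$ be a $t$-block tail machine with oracle $O$. Given an input, compute
the bound $T$ on its time and numbers and the bound $h$ on the length of its
tail. Simulate $C$ until it halts, in which case we are done, or is about to
guess. Let $\kappa$ be the configuration reached, and let $a_1,a_2,\dots$ be the
contents of $o_1,o_2,\dots$ in $\kappa$.

Every later query has some length $q\le T$ and differs from $(a_1,\dots,a_q)$
in at most $h$ places. Suppose that it equals $\rep(u)$, with $|u|=s$. If
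$s>2h$, then each letter of $u$ is the strict majority of the corresponding $s$
entries of $(a_1,\dots,a_{s^2})$. So $u$ is determined by $s$ and $\kappa$. There
are fewer than $2^{2h+1}$ words $u$ with $s\le2h$. We can thus list at most
$T+2^{2h+1}$ binary words that include every word $\rep(u)$ that $C$ can still
query.

Query the listed words, and let $\Lambda$ consist of those in $O$. From $\kappa$
on, $C$ behaves in the same way with the oracles $O$ and $B\cup\Lambda$. Its count
is at most $(T+1)^h$, and we read each bit of it by one query $\rep(u_J)$. The
total time is polynomial in $T$, $2^{2^h}$ and the input size. So the count is
computed by a deterministic fpt machine. In particular
$\FPT^O=\W[t]^O=\A[t]^O$.

\smallskip\noindent\emph{The choice of $B$.}
We use stages as in the proof of Theorem \ref{the:main}. A requirement is now a
pair $(R,c)$, and we put $k=\lceil c/\eps_{t-1}\rceil$. Run $R$ on $(1^n,k)$
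with oracle $O$, with time and numbers bounded by $n^c$. Regard the bits of the
region of $(1^n,k)$ for $L^{\W}_t$ as variables.

The answer to a query is a constant, a variable, or a bit $J(B)$. In the last
case the padding forces $T\le n^c$ and $h\le\log\log n^c$. By Lemma
\ref{lem:machine}, each answer is a $(t-1,w,S)$-test with
\[
w=O(\log\log n),\qquad\log S=O(\log n\log\log n).
\]
It depends only on sequences with entries at most $n^c$. There are at most
$n^c\le(n^k)^{\eps_{t-1}}$ queries. By Theorem \ref{the:query}(1) with $m=n$ and
$M=n^k$, for every large $n$ some setting of the region makes $R$ err with
probability greater than $1/3$.

Choosing $n$ and the setting as before gives a computable $B$, and hence a
computable $O$. Every randomized fpt machine obeys the bound $n^c$, for some $c$
independent of $k$ and all $n$ that are large in terms of $k$. So no such
machine decides $L^{\W}_t(B)=L^{\W}_t(O)\in\W[t+1]^O$.
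\end{proof}

\section{Future Directions}\label{sec:future}
\begin{enumerate}
\item Do Theorems \ref{the:main} and \ref{the:collapse} remain true when the
machines may query a low-degree extension of the oracle? One such query can
depend on the bits of every player, so our protocol does not apply.
\item For $t$ quantifier blocks on $n$ bits, parity needs witnesses of length
$\Theta(n^t)$. For exact counting our lower bound is $\Omega(n^2)$ for all
$t\ge2$. Improving it by our method would require communication lower bounds
for more than logarithmically many players.
\item The algorithm of Theorem \ref{the:query}(2) is randomized. Can a
deterministic algorithm with few tests achieve the same size?
\end{enumerate}

\end{document}
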